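\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Blokhuis bound over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a two-distance set in the standard $d$-dimensional quadratic space over a field of odd characteristic $p$, with nonzero squared distances $\alpha$ and $\beta$, has at most $\binom{d+2}{2}$ points unless $p\mid d+4$ and $\alpha+\beta=0$. This gives the exact maximum in infinitely many dimensions for each odd $p$, and in every dimension $d\ge2$ in characteristic $3$. An analysis of equality shows that the only Euclidean two-distance sets attaining Blokhuis' bound are three equally spaced points on a line and Lison\v{e}k's $45$-point set in $\mathbb R^8$. We also extend the Bannai--Bannai--Stanton bound for $s$-distance sets to odd characteristic $p>s$, outside $\lceil s/2\rceil$ residue classes of $d$ modulo $p$.
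\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from $2$, and put $Q(x)=x_1^2+\cdots+x_d^2$. A finite set $S\subset K^d$ is an $s$-distance set if the squared distances $Q(x-y)$ between its distinct points take exactly $s$ values. We always require these values to be nonzero. The polynomial method of Larman, Rogers and Seidel~\cite{LRS} bounds the size of a two-distance set by
\begin{equation}\label{eq:lrs}
 |S|\le\binom{d+2}{2}+d+1.
\end{equation}
For $K=\mathbb R$, Blokhuis~\cite{Blokhuis} used positive definiteness to obtain
\begin{equation}\label{eq:blokhuis}
 |S|\le\binom{d+2}{2}.
\end{equation}
The corresponding bound $\binom{d+s}{s}$ for real $s$-distance sets is due to Bannai, Bannai and Stanton~\cite{BBS} and to Blokhuis~\cite{BlokhuisTract}.

Two Euclidean sets are known to attain inequality~\eqref{eq:blokhuis}: three equally spaced points on a line, and Lison\v{e}k's $45$-point set in $\mathbb R^8$~\cite{Lisonek}. Bannai, Bannai, Lee, Xiang and Yu~\cite{BBLXY} characterized the latter within a class of embedded coherent configurations. Recently, Bu, Lee, Sheng, Tsai, Yi and Yu~\cite{BLSTYY} found the Euclidean maximum for $9\le d\le22$. Yi~\cite{Yi} excluded equality for $9\le d\le23$ and noted that the existence of further examples was open.

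Solymosi and Yip~\cite{SY} studied the problem over $\F_q$, where $q$ is a power of an odd prime $p$. They observed that inequality~\eqref{eq:lrs} remains valid, and showed that it is attained when $p=3$ and $d\equiv2\pmod3$, and when $p=5$ and $d=1$. As a substitute for inequality~\eqref{eq:blokhuis}, they proved a bound with a correction term between $0$ and $d+1$ that depends on $S$. They also constructed two families of size $\binom{d+2}{2}$, one with $p\mid d+2$ and one with $p>3$ and $d\equiv8\pmod p$. They deduced that this size occurs over some finite field for every $d\ne6$, and showed by computer that the maximum for $d=6$ is $27$. Their results leave open whether the two families are optimal, and for which $p$ and $d$ the Blokhuis bound can fail.

Our main result, Theorem~\ref{thm:main}, removes the correction term outside a single case. A two-distance set with squared distances $\alpha,\beta$ satisfies inequality~\eqref{eq:blokhuis} unless
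\begin{equation}\label{eq:exception}
 p\mid d+4\qquad\text{and}\qquad\alpha+\beta=0.
\end{equation}
In particular, both families of Solymosi and Yip have maximum size. Their examples in characteristics $3$ and $5$ show that the exception is needed.

We next examine equality. By Theorem~\ref{thm:equality}, if $d+4\ne0$ in $K$ and $|S|=\binom{d+2}{2}$, then
\[
 d+2=0\qquad\text{or}\qquad(d+8)(\alpha+\beta)^2=(d+4)^2(\alpha-\beta)^2
\]
in $K$. The two families above realize the two alternatives. Over $\mathbb R$, this leads to Theorem~\ref{thm:real}: up to similarity, the two known sets are the only ones attaining the Blokhuis bound. In characteristic $3$, it leads to Theorem~\ref{thm:exact}, according to which the maximum over all $q=3^r$ in dimension $d\ge2$ is
\[
 \binom{d+2}{2}-1,\qquad\binom{d+2}{2},\qquad\binom{d+2}{2}+d+1
\]
for $d\equiv0,1,2\pmod3$, respectively.

We do not settle case~\eqref{eq:exception} completely when $p\ge5$. Example~\ref{ex:275} gives a $275$-point set in $\F_5^{21}$ attaining inequality~\eqref{eq:lrs}, and shows that any new tight spherical $5$-design would give another such set. In the other direction, Proposition~\ref{prop:det} shows that the Blokhuis bound can fail only if $p=O(\sqrt{d\log d})$. By Theorem~\ref{thm:all-fields}, the maximum over all odd $q$ is exactly $\binom{d+2}{2}$ whenever $d+4$ is a power of $2$ or a prime greater than $5$.

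The method also applies to more distances. Theorem~\ref{thm:s} proves the bound $\binom{d+s}{s}$ whenever $p>s$ and $p\nmid d+2s-2i$ for $0\le i<s/2$. One consequence is that the hyperbolic quadric $Q^+(9,5)$ has no ovoid.

Our proofs replace positivity by Pl\"unnecke's inequality. To an $s$-distance set we attach a linear functional on forms of degree $2s$ in $d+2$ variables, namely a formal Gaussian moment minus a sum of point evaluations. The distance condition makes the rank of this functional small, while a linear version of Petridis' argument~\cite{Petridis} bounds the rank from below. The comparison of Gaussian moments with point evaluations is familiar from the theory of tight designs; see Reznick~\cite{Reznick}.
\medskip

Section~\ref{sec:rank} contains the rank inequalities. The main theorem is proved in Section~\ref{sec:main}, and equality is studied in Section~\ref{sec:equality}. Section~\ref{sec:exact} gives the exact values and discusses case~\eqref{eq:exception}. Section~\ref{sec:s} treats $s$-distance sets.

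\section{Rank inequalities for linear functionals}\label{sec:rank}

Extending the field does not change squared distances, so in proving upper bounds we may take $K$ to be algebraically closed. We do so throughout this section.

We use the standard lift of $K^d$ to a quadratic cone. Put $n=d+2\ge3$, and equip $V=K^d\oplus K\oplus K$ with the nondegenerate form
\[
 \ip{(x,r,t)}{(x',r',t')}=rt'+r't-2x\cdot x'.
\]
The vectors $\hat x=(x,1,Q(x))$ and $w=(0,0,1)$ satisfy
\begin{equation}\label{eq:lift}
 \ip{\hat x}{\hat y}=Q(x-y),\qquad\ip{\hat x}{w}=1,\qquad\ip ww=0.
\end{equation}
Let $R=\bigoplus_jR_j$ be the graded ring of polynomial functions on $V$. We identify $u\in V$ with $\ip u{\cdot}\in R_1$, so that products of vectors are elements of $R$. Define $\Omega\in R_2$ by $\Omega(u)=\ip uu$.

The first part of the next lemma is a Pl\"unnecke inequality, and its proof is that of Petridis~\cite{Petridis} with dimensions in place of cardinalities. Lecouvey~\cite{Lecouvey} gave a similar adaptation for algebras, under invertibility assumptions. We also need the case of equality.

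\begin{lemma}\label{lem:plunnecke}
Let $M=\bigoplus_{j\ge0}M_j$ be a finite-dimensional graded $R$-module. Suppose that some $D\in R_2$ acts injectively on $M_0$. Then $\dim M_1\ge\dim M_0$. If equality holds, then $\ell^2$ acts injectively on $M_0$ for some $\ell\in R_1$.
\end{lemma}

\begin{proof}
We may assume that $M_0\ne0$. Let $\mu$ be the minimum of $\dim(R_1Y)/\dim Y$ over the nonzero subspaces $Y\subseteq M_0$. Choose a minimizer $Y$ of least dimension, and put $W=R_1Y$. For a basis $\ell_1,\ldots,\ell_n$ of $R_1$, let
\[
 Y_i=\{y\in Y:\ell_iy\in\ell_1Y+\cdots+\ell_{i-1}Y\}.
\]
Then $\dim W=\sum_i(\dim Y-\dim Y_i)$. Since $R$ is commutative, $\ell_i$ maps $R_1Y_i$ into $\ell_1W+\cdots+\ell_{i-1}W$. As $DY\subseteq R_2Y=\sum_i\ell_iW$, we obtain
\begin{equation}\label{eq:petridis}
\begin{aligned}
 \dim Y\le\dim R_2Y&\le\sum_i(\dim W-\dim R_1Y_i)\\
 &\le\mu\sum_i(\dim Y-\dim Y_i)=\mu^2\dim Y.
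\end{aligned}
\end{equation}
Hence $\mu\ge1$, and $\dim M_1\ge\dim R_1M_0\ge\dim M_0$.

Now suppose that $\dim M_1=\dim M_0$. We use induction on this dimension. Here $\mu=1$, so equality holds throughout \eqref{eq:petridis}. In particular $\dim R_1Y_1=\dim Y_1$, and the choice of $Y$ forces $Y_1=0$ or $Y_1=Y$. Since the basis was arbitrary, every element of $R_1$ acts from $Y$ to $W$ as zero or as a bijection.

Fix $\ell_0\in R_1$ acting bijectively. If $\ell\in R_1$ and $\chi$ is an eigenvalue of $\ell_0^{-1}\ell$ on $Y$, then $\ell-\chi\ell_0$ is not injective on $Y$, so it vanishes there. Thus every element of $R_2$ acts on $Y$ as a multiple of $\ell_0^2$. It follows that $\ell_0^2$ is injective on $Y$ and that $R_2Y=DY$.

Consequently $D$ is injective on the degree-zero part of $M/RY$, whose parts of degrees $0$ and $1$ have equal dimension. By induction, some square $\ell^2$ is injective as a map $M_0/Y\to M_2/R_2Y$. This condition and the injectivity of $\ell^2$ on $Y$ define two nonempty Zariski-open subsets of $R_1$. Any $\ell$ in their intersection has the required property.
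\end{proof}

For a linear functional $L:R_{2s}\to K$ with $s\ge1$, let $\rk L$ and $\rad L$ be the rank and the radical of the bilinear form $(f,g)\mapsto L(fg)$ on $R_s$. We call $D\in R_2$ \emph{regular} for $L$ if $(f,g)\mapsto L(Dfg)$ is nondegenerate on $R_{s-1}$.

\begin{lemma}\label{lem:rank}
If $L:R_{2s}\to K$ has a regular element, then $\rk L\ge\dim R_{s-1}$.
\end{lemma}

\begin{proof}
Put $I_j=\{f\in R_j:L(fR_{2s-j})=0\}$ for $j\le2s$, and $I_j=R_j$ for $j>2s$. Then $I=\bigoplus_jI_j$ is an ideal, and $A=R/I$ satisfies $\dim A_s=\rk L$. If $D$ is regular, then $A_{s-1}=R_{s-1}$ and $D:A_{s-1}\to A_{s+1}$ is injective. Apply Lemma~\ref{lem:plunnecke} with $M_j=A_{s-1+j}$.
\end{proof}

When $s=2$ and the rank is minimal, we can turn $V$ into a commutative algebra. This device is standard for flat moment matrices~\cite{CF} and flat bilinear forms~\cite{Moore}.

\begin{lemma}\label{lem:split}
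Suppose that $L:R_4\to K$ has a regular element and that $\rk L\le n$. Let $X$ be a spanning subset of $V$ such that $v^2-v'^2\in\rad L$ for all $v,v'\in X$. Then there are a basis $y_1,\ldots,y_n$ of $V$ and scalars $\phi_i\in K^*$ such that
\[
 L(f)=\sum_{i=1}^n\phi_if(y_i)\quad(f\in R_4),
 \qquad\ip{y_i}{v}=\pm1\quad(v\in X).
\]
\end{lemma}

\begin{proof}
Let $A$ be as in the preceding proof, so that $A_1=V$ and $\dim A_2=n$. By Lemma~\ref{lem:plunnecke}, some $\ell^2:A_1\to A_3$ is injective. Hence $\ell:A_1\to A_2$ is bijective. Define a commutative product $*$ on $V$ by
\[
 \ell\,(u*u')=uu'\qquad\text{in }A_2.
\]
It has identity $\ell$. It is associative because $\ell^2((u*u')*u'')=uu'u''$ in $A_3$. Moreover, $v*v$ is the same for all $v\in X$.

The algebra $(V,*)$ is a product of local algebras. In any one of them, the images of the elements of $X$ span, so one image $z_0$ is a unit. Every other image $z$ satisfies $(z-z_0)*(z+z_0)=0$. The two factors differ by the unit $2z_0$, so one of them is a unit and $z=\pm z_0$. Thus each local factor is $K$.

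Write the $n$ characters of $(V,*)\cong K^n$ as $\ip{y_i}{\cdot}$. Since
\[
 L(u_1u_2u_3u_4)=L\bigl(\ell^3(u_1*u_2*u_3*u_4)\bigr)
\]
and $u\mapsto L(\ell^3u)$ is a linear combination of the characters, $L$ has the stated form. No $\phi_i$ vanishes, because $\rk L=n$. Finally, rescale each $y_i$ so that its values on $X$ are $\pm1$.
\end{proof}

\begin{remark}\label{rem:independent}
For a basis $y_1,\ldots,y_n$ of $V$, the evaluations at the $y_i$ are linearly independent on $R_2$. They remain so when evaluation at $w$ is added, unless $w$ is a multiple of some $y_i$. Indeed, if $w$ has two nonzero coordinates in this basis, then the product of these two coordinate functions vanishes at every $y_i$ but not at $w$.
\end{remark}

We shall apply these lemmas to modifications of the Gaussian functional $E:R\to K$. It vanishes in odd degrees, satisfies $E(1)=1$, and is given by Wick's formula
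\[
 E(u_1\cdots u_{2m})=\sum_{\mathcal M}\prod_{\{i,j\}\in\mathcal M}\ip{u_i}{u_j},
\]
where $\mathcal M$ runs over the perfect matchings of $\{1,\ldots,2m\}$. We have
\begin{align}
 E(u^2f)&=\ip uu\,E(f)+2f(u)&&(u\in V,\ f\in R_2),\label{eq:E1}\\
 E(\Omega f)&=(n+m)E(f)&&(f\in R_m).\label{eq:E2}
\end{align}
The first identity is immediate. For the second, write $\Omega=\sum_iz_i^2$ with $z_1,\ldots,z_n$ orthonormal, and let $f$ be a product of vectors. Matching the two copies of $z_i$ to each other contributes $nE(f)$. After summation over $i$, the other matchings produce each matching of the factors of $f$ exactly $m$ times.

\section{The upper bound}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a field with $\operatorname{char}K\ne2$, and let $S\subset K^d$ be a two-distance set with nonzero squared distances $\alpha,\beta$. Then
\[
 |S|\le\binom{d+2}{2},
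\]
unless both $d+4=0$ and $\alpha+\beta=0$ in $K$.
\end{theorem}

We first fix notation that will also be used in the next two sections. Assume that $K$ is algebraically closed, and put
\[
 N=|S|,\qquad a=\frac{\alpha+\beta}{\alpha-\beta}.
\]
Then $a^2\ne1$, since $\alpha\beta\ne0$. Rescale $S$ so that $\alpha-\beta=-2$; thus $\alpha=-a-1$ and $\beta=-a+1$. By \eqref{eq:lift}, the vectors $v_x=\hat x+\frac a2w$, for $x\in S$, satisfy
\begin{equation}\label{eq:equiangular}
 \ip{v_x}{v_x}=a,\qquad\ip{v_x}{v_y}=\pm1\quad(x\ne y),\qquad\ip{v_x}{w}=1.
\end{equation}
They form an equiangular system in the sense of Greaves, Iverson, Jasper and Mixon~\cite{GIJM}. Define
\[
 P_x=v_x^2-w^2,\qquad D=\Omega-aw^2.
\]
Then
\begin{equation}\label{eq:values}
 P_x(v_y)=(a^2-1)\delta_{xy},\qquad P_x(w)=1,\qquad D(v_y)=D(w)=0.
\end{equation}
For a scalar $c$ to be chosen, let
\[
 L(f)=\frac12E(f)-\frac1{a^2-1}\sum_{y\in S}f(v_y)+cf(w)\qquad(f\in R_4).
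\]
Equations~\eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:values} give, for all $f\in R_2$,
\begin{align}
 L(P_xf)&=\frac a2E(f)+(c-1)f(w),\label{eq:LP}\\
 L(Df)&=\frac{n+2}{2}E(f)-af(w).\label{eq:LD}
\end{align}

\begin{lemma}\label{lem:setup}
For every $c$, the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] $v_x^2-v_y^2\in\rad L$ for all $x,y\in S$.
\item[\textup{(ii)}] If $n+2\ne0$, then $D$ is regular. If $a\ne0$, then each $P_x$ is regular.
\item[\textup{(iii)}] If $N\ge\binom n2$, then the vectors $v_x$ span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the right-hand side of \eqref{eq:LP} does not depend on $x$.

The map $u\mapsto\ip uw\,w$ has square zero. Hence the form $\kappa\ip u{u'}+\kappa'\ip uw\ip{u'}w$ is nondegenerate whenever $\kappa\ne0$. Taking $f=uu'$ in \eqref{eq:LP} and \eqref{eq:LD} proves (ii).

For the same reason, the quadratic form $D$ has rank $n\ge3$, so it does not vanish on any hyperplane. If all $v_x$ lie in a hyperplane, then by \eqref{eq:values} the restrictions of $D$ and the $P_x$ to it are linearly independent. This gives $N+1\le\binom n2$ and proves (iii).
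\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $n+2\ne0$. Put
\begin{equation}\label{eq:bc}
 b=\frac a{n+2},\qquad c=1-ab.
\end{equation}
By \eqref{eq:LP} and \eqref{eq:LD}, the $N$ polynomials $P_x-bD$ lie in $\rad L$. They are linearly independent by \eqref{eq:values}. Since $D$ is regular, Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:rank-count}
 n\le\rk L\le\binom{n+1}{2}-N.
\end{equation}
Thus $N\le\binom n2=\binom{d+2}{2}$.

Now suppose that $n+2=0$ and $a\ne0$, and assume that $N>\binom n2$. Take $c=0$ and fix $x_0\in S$. The $N-1$ polynomials $P_x-P_{x_0}$ with $x\ne x_0$ are linearly independent and lie in $\rad L$, so $\rk L\le n$. By Lemma~\ref{lem:setup}, we may apply Lemma~\ref{lem:split} with $X=\{v_x:x\in S\}$. Equation~\eqref{eq:LD} becomes
\[
 -af(w)=\sum_{i=1}^n\phi_iD(y_i)f(y_i)\qquad(f\in R_2).
\]
By Remark~\ref{rem:independent}, we have $w=\gamma y_j$ for some $j$ and some $\gamma\ne0$, and then $\phi_jD(y_j)=-a\gamma^2\ne0$. This contradicts $D(w)=0$.
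\end{proof}

\section{The case of equality}\label{sec:equality}

\subsection{A necessary condition}

When equality holds in \eqref{eq:rank-count}, Lemma~\ref{lem:split} supplies coordinates in which every $v_x$ is a sign vector. The next lemma describes the bilinear form in these coordinates.

\begin{lemma}\label{lem:coordinates}
Suppose that $n+2\ne0$ and $N=\binom n2$, and put $b=a/(n+2)$. Then there are a basis $y_1,\ldots,y_n$ of $V$, with $\ip{y_i}{v_x}=\pm1$ for all $x\in S$, and scalars $\lambda_i\in K^*$ such that
\begin{equation}\label{eq:form}
 \ip u{u'}=2b\ip uw\ip{u'}w+\sum_{i=1}^n\lambda_i\ip u{y_i}\ip{u'}{y_i}
 \qquad(u,u'\in V).
\end{equation}
Moreover, the scalars $w_i=\ip w{y_i}$ and $\nu_i=D(y_i)$ satisfy
\begin{equation}\label{eq:parameters}
 w_i^2=1-b\nu_i,\qquad\lambda_i^{-1}=\nu_i+(a+2b)w_i^2,
\end{equation}
and, for $i\ne j$,
\begin{equation}\label{eq:pair}
 (4b^2-1)-4b^3(\nu_i+\nu_j)+\Bigl(4b^4+b^2-\frac1{n+2}\Bigr)\nu_i\nu_j=0.
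\end{equation}
\end{lemma}

\begin{proof}
Choose $c$ as in \eqref{eq:bc}. By \eqref{eq:rank-count} and Lemma~\ref{lem:setup}, Lemma~\ref{lem:split} applies; let $y_i$ and $\phi_i$ be as in that lemma. Taking $f=uu'$ in \eqref{eq:LD} gives \eqref{eq:form} with $\lambda_i=2\phi_i\nu_i/(n+2)$. Since $D$ is regular, all $\lambda_i$ and $\nu_i$ are nonzero. As $D(w)=0$, the vector $w$ is not a multiple of any $y_i$.

Equation~\eqref{eq:form} says that $u=2b\ip uw\,w+\sum_i\lambda_i\ip u{y_i}\,y_i$ for all $u$. The choice $u=w$ gives $w=\sum_i\lambda_iw_iy_i$, and the choice $u=y_j$ then gives
\begin{equation}\label{eq:gram}
 \ip{y_i}{y_j}+2bw_iw_j=\lambda_i^{-1}\delta_{ij}.
\end{equation}
Since $\ip{y_i}{y_i}=\nu_i+aw_i^2$, this proves the second formula in \eqref{eq:parameters}.

Next, consider
\[
 H_j=y_j^2-w^2-\frac{\nu_j+aw_j^2}{n+2}\,D.
\]
The polynomial $y_j^2-w^2$ vanishes at every $v_x$ and equals $w_j^2$ at $w$. Thus \eqref{eq:E1} and \eqref{eq:LD} give, for $f\in R_2$,
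\[
\begin{aligned}
 L(H_jf)&=f(y_j)+\bigl(cw_j^2-1+b(\nu_j+aw_j^2)\bigr)f(w)\\
 &=f(y_j)+(w_j^2-1+b\nu_j)f(w).
\end{aligned}
\]
We also have $L(H_jf)=\sum_i\phi_iH_j(y_i)f(y_i)$. By Remark~\ref{rem:independent}, we may compare coefficients. This gives $w_j^2=1-b\nu_j$, and $H_j(y_i)=0$ for $i\ne j$. By \eqref{eq:gram}, the last equation reads
\[
 4b^2w_i^2w_j^2-w_i^2-bw_j^2\nu_i-\frac{\nu_i\nu_j}{n+2}=0.
\]
Substituting for $w_i^2$ and $w_j^2$ yields \eqref{eq:pair}.
\end{proof}

\begin{theorem}\label{thm:equality}
Let $K$ be a field with $\operatorname{char}K\ne2$ and $d+4\ne0$ in $K$. If $K^d$ contains a two-distance set of size $\binom{d+2}{2}$ with nonzero squared distances $\alpha,\beta$, then, in $K$,
\[
 d+2=0\qquad\text{or}\qquad(d+8)(\alpha+\beta)^2=(d+4)^2(\alpha-\beta)^2.
\]
\end{theorem}

\begin{proof}
Equation~\eqref{eq:pair} says that the vectors $(1,\nu_i)\in K^2$ are pairwise orthogonal with respect to the matrix
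\[
 B=\begin{pmatrix}4b^2-1&-4b^3\\-4b^3&4b^4+b^2-\frac1{n+2}\end{pmatrix},
 \qquad\det B=\frac{1-(n+6)b^2}{n+2}.
\]
If $\det B=0$, then $(n+6)a^2=(n+2)^2$, which is the second alternative.

Suppose that $\det B\ne0$. Since $n\ge3$, any two of the vectors $(1,\nu_i)$ are orthogonal to a third, and are therefore proportional. Thus all $\nu_i$ are equal. By \eqref{eq:parameters}, neither $w_i^2$ nor $\lambda_i$ depends on $i$. Also $w_1\ne0$, since $w\ne0$. Taking $u=u'=w$ in \eqref{eq:form} gives $0=n\lambda_1w_1^2$, so $n=0$ in $K$.
\end{proof}

\subsection{The Euclidean case}

In characteristic zero, integrality leaves only two dimensions.

\begin{theorem}\label{thm:real}
Let $S\subset\mathbb R^d$ be a two-distance set of size $\binom{d+2}{2}$. Then either $d=1$ and $S$ consists of three equally spaced points, or $d=8$ and $S$ is similar to Lison\v{e}k's set. In particular, for $d\notin\{1,8\}$, every two-distance set in $\mathbb R^d$ has at most $d(d+3)/2$ points.
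\end{theorem}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. Label the distances so that $a>0$, and work over $\mathbb C$. Since $N=\binom n2>n$, the Gram matrix of the $v_x$ is singular. By \eqref{eq:equiangular}, the number $-a$ is therefore an eigenvalue of an integer matrix, and $a^2$ is an algebraic integer. Theorem~\ref{thm:equality} gives
\[
 a^2=\frac{(d+4)^2}{d+8}=d+\frac{16}{d+8}.
\]
Hence $d+8$ divides $16$. Thus $d=8$, $n=10$, $a=3$ and $b=1/4$.

Equation~\eqref{eq:pair} now becomes $(\nu_i+12)(\nu_j+12)=0$. After relabeling, we have $\nu_i=-12$ for $i\le9$, and \eqref{eq:parameters} gives $w_i^2=4$ and $\lambda_i=1/2$ for these $i$. Taking $u=u'=v_x$ in \eqref{eq:form} gives $\lambda_{10}=-2$, and taking $u=u'=w$ gives $w_{10}^2=9$. Change the signs of the $y_i$ so that $w_1=\cdots=w_9=2$ and $w_{10}=-3$.

With $u=v_x$ and $u'=w$, equation~\eqref{eq:form} shows that the signs $\varepsilon_i=\ip{y_i}{v_x}$ satisfy
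\[
 \varepsilon_1+\cdots+\varepsilon_9+6\varepsilon_{10}=1.
\]
This equation has exactly $\binom92+9=45$ solutions in $\{\pm1\}^{10}$. Distinct points of $S$ give distinct solutions, so every solution occurs. Equation~\eqref{eq:form} then determines the Gram matrix of the $v_x$, up to ordering. Hence $S$ is unique up to similarity, and it must be the set constructed in~\cite{Lisonek}.
\end{proof}

\section{Exact maxima and the exceptional case}\label{sec:exact}

Let $q$ be a power of an odd prime $p$. Write $m_q(d)$ for the largest size of a two-distance set in $\F_q^d$, and $m(d)$ for the maximum of $m_q(d)$ over all odd $q$. A \emph{Seidel matrix} is a symmetric matrix with zero diagonal and all other entries $\pm1$.

\subsection{A fixed characteristic}

We first combine our upper bounds with the constructions of~\cite{SY}.

\begin{theorem}\label{thm:exact}
Let $d\ge2$.
\begin{enumerate}
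\item[\textup{(i)}] We have $m_q(d)=\binom{d+2}{2}$ if $p\mid d+2$ and either $d$ is odd or $q\equiv1\pmod4$. The same holds if $p>3$ and $d\equiv8\pmod p$.
\item[\textup{(ii)}] Let $q=3^r$, where $r$ is assumed to be even if $d\equiv4\pmod6$. Then
\[
 m_q(d)=\begin{cases}
 \binom{d+2}{2}-1,&d\equiv0\pmod3,\\[2pt]
 \binom{d+2}{2},&d\equiv1\pmod3,\\[2pt]
 \binom{d+2}{2}+d+1,&d\equiv2\pmod3.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Under the hypotheses of (i), sets of size $\binom{d+2}{2}$ exist by \cite[Theorem~4.6 and Proposition~5.1]{SY}. Since $d+4$ is congruent to $2$ or $12$ modulo $p$, respectively, Theorem~\ref{thm:main} gives the upper bound.

In (ii), the case $d\equiv1$ follows from (i), and the case $d\equiv2$ is \cite[Proposition~2.1 and Theorem~3.1]{SY}. Let $3\mid d$. Then
\[
 m_q(d)\ge m_q(d-1)=\binom{d+1}{2}+d=\binom{d+2}{2}-1.
\]
By Theorem~\ref{thm:main}, it remains to exclude $N=\binom n2$. In that case Theorem~\ref{thm:equality} gives $a^2=-1$, so $a^3=-a$. The Gram matrix of the $v_x$ is $\Sigma+aI$ for a Seidel matrix $\Sigma$, and it has rank at most $n$. Cubing each entry shows that $\Sigma-aI$ has the same rank. The two kernels meet trivially, so $2(N-n)\le N$. This forces $n=5$ and $N=10$. The two kernels are then complementary, and $\Sigma^2=-I$. But the diagonal entries of $\Sigma^2$ equal $9=0$, a contradiction.
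\end{proof}

\subsection{Opposite squared distances}

The sets not covered by Theorem~\ref{thm:main} correspond to Seidel matrices of small rank modulo $p$. To see this, we reverse the lift \eqref{eq:lift}.

\begin{lemma}\label{lem:project}
Let $u_0,\ldots,u_N$, with $N\ge1$, be isotropic vectors in a nondegenerate quadratic space $U$, and suppose that $\ip{u_0}{u_i}=1$ for $i\ge1$. Then some nondegenerate subspace of codimension $2$ contains points $x_1,\ldots,x_N$ with
\[
 \ip{x_i-x_j}{x_i-x_j}=-2\ip{u_i}{u_j}.
\]
\end{lemma}

\begin{proof}
The vectors $u_0,u_1$ span a nondegenerate plane. Let $W$ be its orthogonal complement, and let $x_i$ be the projection of $u_i$ onto $W$. Since $u_i-u_j\in u_0^\perp=Ku_0\oplus W$, the vectors $u_i-u_j$ and $x_i-x_j$ have the same norm.
\end{proof}

\begin{proposition}\label{prop:seidel}
Let $N>d+2$. An $N$-point two-distance set with $\alpha+\beta=0$ exists in $\F_q^d$ for some power $q$ of $p$ if and only if some Seidel matrix of order $N+1$ has rank at most $d+2$ over $\F_p$. If $d$ is odd, one may take $q=p$.
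\end{proposition}

\begin{proof}
Given the set, we have $a=0$, and the Gram matrix of $w$ and the $v_x$ is the required Seidel matrix.

Conversely, such a matrix $\Sigma$ is the Gram matrix of vectors $u_0,\ldots,u_N$ in the nondegenerate space $\F_p^{N+1}/\ker\Sigma$. Enlarge this to a nondegenerate space of dimension $d+2$, and change signs so that $\ip{u_0}{u_i}=1$ for $i\ge1$. Lemma~\ref{lem:project} gives $N$ points with squared distances $\pm2$ in a nondegenerate $d$-dimensional space. Nondegenerate forms of a given dimension over a finite field are classified by their discriminant. Hence this form is standard over $\F_{p^2}$, and for odd $d$ a scalar multiple of it is standard over $\F_p$. Both distances occur, since an equilateral set has at most $d+2$ points \cite[Proposition~4.2]{SY}.
\end{proof}

\begin{example}\label{ex:275}
Suppose that $n>3$ and that $\mathbb R^n$ contains $\binom{n+1}{2}$ equiangular lines, or equivalently a tight spherical $5$-design. By Lemmens and Seidel \cite[Theorem~3.5]{LS}, the common cosine is $1/k$, where $k$ is an odd integer and $k^2=n+2$. Thus there is a Seidel matrix $\Sigma$ of order $\binom{n+1}{2}$ such that $\Sigma+kI$ has rank $n$. For each prime $p\mid k$, the rank of $\Sigma$ over $\F_p$ is at most $n$. With $d=k^2-4$, Proposition~\ref{prop:seidel} and inequality~\eqref{eq:lrs} give
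\[
 m_p(d)=\binom{n+1}{2}-1=\binom{d+2}{2}+d+1.
\]
The $276$ equiangular lines in $\mathbb R^{23}$~\cite{LS} have $k=5$. Therefore $m_5(21)=m(21)=275$, whereas the Blokhuis bound is $253$.
\end{example}

\subsection{All odd characteristics}

A determinant estimate rules out the exceptional case for large $p$. It uses a congruence of a well-known type for Seidel matrices (compare~\cite{GKMS}), whose short proof we include.

\begin{proposition}\label{prop:det}
Suppose that $m_q(d)>\binom n2$, where $n=d+2$. For every even $r$ with $n\le r\le\binom n2+2$, there is an integer $\Delta$ such that
\[
 p^{r-n}\mid\Delta,\qquad\Delta\equiv1-r\pmod8,\qquad|\Delta|\le(r-1)^{r/2}.
\]
In particular, $p=O(\sqrt{d\log d})$ as $d\to\infty$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and the first part of the proof of Proposition~\ref{prop:seidel}, some Seidel matrix of order at least $\binom n2+2$ has rank at most $n$ over $\F_p$. Let $\Delta\in\mathbb Z$ be a principal minor of order $r$. The Smith normal form gives $p^{r-n}\mid\Delta$, and Hadamard's inequality gives the bound on $|\Delta|$.

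The Seidel matrix $J_r-I_r$, where $J_r$ is the all-ones matrix, has determinant $1-r$. Changing the signs of the entries $(i,j)$ and $(j,i)$ of a Seidel matrix changes its determinant by $\pm4C$, where $C$ is the $(i,j)$ cofactor of the matrix in which these two entries are replaced by zero. Modulo $2$, we have $C\equiv\det(J_{r-1}-I_{r-1})\equiv0$. This proves the congruence.

Since $\Delta\ne0$, we obtain $p^2<rp^{2n/r}$. For large $n$, take $r=2n\lceil\log n\rceil$. As $p\mid n+2$, the factor $p^{2n/r}$ is bounded, and the last assertion follows.
\end{proof}

\begin{theorem}\label{thm:all-fields}
If $d\ge1$ and $d+4$ is a power of $2$ or a prime greater than $5$, then $m(d)=\binom{d+2}{2}$.
\end{theorem}

\begin{proof}
Since $d\ne6$, the lower bound is \cite[Theorem~6.1(i)]{SY}. Suppose that $m_q(d)>\binom{d+2}{2}$. Then $p\mid d+4$ by Theorem~\ref{thm:main}, so $p=n+2\ge7$.

If $p\ge11$, we may take $r=4n$ in Proposition~\ref{prop:det}, obtaining $p^3\le(4p-9)^2$. This is false for $p=11$ and $p=13$, and also for $p>16$.

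If $p=7$, take $r=12$. Then $\Delta$ is a multiple of $7^7$ congruent to $5$ modulo $8$. Since $7^7\equiv-1\pmod8$, we get $|\Delta|\ge3\cdot7^7>11^6$, a contradiction.
\end{proof}

Together with the values for $d=1,2,5,6,8$ from~\cite{SY}, this determines $m(d)$ for all $d\le9$:
\[
\begin{array}{c|ccccccccc}
d&1&2&3&4&5&6&7&8&9\\\hline
m(d)&5&9&10&15&27&27&36&54&55
\end{array}
\]

\section{An extension to \texorpdfstring{$s$}{s}-distance sets}\label{sec:s}

The first case of Theorem~\ref{thm:main} has an analogue for any number of distances.

\begin{theorem}\label{thm:s}
Let $s\ge1$, and let $K$ have characteristic zero or odd characteristic $p>s$. Suppose that
\begin{equation}\label{eq:s-hypothesis}
 d+2s-2i\ne0\quad\text{in }K\qquad\text{for all integers }0\le i<s/2.
\end{equation}
If $S\subset K^d$ has at most $s$ squared distances, all nonzero, then $|S|\le\binom{d+s}{s}$.
\end{theorem}

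We again take $K$ to be algebraically closed and use the notation of Section~\ref{sec:rank}. The hypothesis enters through the next lemma.

\begin{lemma}\label{lem:gaussian}
Suppose that $k!\ne0$ in $K$ and that $n+2k-2l\ne0$ for $1\le l\le k/2$. Then $(f,g)\mapsto E(fg)$ is nondegenerate on $R_k$.
\end{lemma}

\begin{proof}
Write a nonzero $f\in R_k$ as $\Omega^jf_1$ with $\Omega\nmid f_1$. For $u\in V$, equation~\eqref{eq:E2} gives
\[
 E(u^kf)=E(u^kf_1)\prod_{l=1}^j(n+2k-2l).
\]
Since $\deg f_1=k-2j$, every matching in Wick's formula for $E(u^kf_1)$ has at least $j$ pairs consisting of two copies of $u$. Counting the matchings with exactly $j$ such pairs, we find that
\[
 E(u^kf_1)\equiv\frac{k!}{2^jj!}\,\Omega(u)^jf_1(u)\pmod{\Omega(u)^{j+1}}
\]
as polynomials in $u$. Hence $E(u^kf)\ne0$ for some $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
Let the squared distances lie among $\alpha_1,\ldots,\alpha_s\in K^*$. By \eqref{eq:s-hypothesis}, we have $n+2s-2\ne0$, and Lemma~\ref{lem:gaussian} applies with $k=s$ and with $k=s-1$. For $0\le m\le s$, define $E_m:R_{2s}\to K$ by
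\[
 E_m(u_1\cdots u_{2s})=\sum_{|I|=2m}\ \prod_{i\in I}\ip{u_i}{w}\cdot E\Bigl(\prod_{i\notin I}u_i\Bigr).
\]
Thus $E_0=E$. Define operators $T_m$ on $R_s$ by $E((T_mf)g)=E_m(fg)$.

Every isometry of $V$ fixing $w$ preserves $E_m$ and commutes with $T_m$. These isometries include the orthogonal group of $Q$, acting on the summand $K^d$, and the maps
\[
 \tau_x(y,r,t)=\bigl(y+rx,\ r,\ t+2x\cdot y+rQ(x)\bigr),
\]
which send $\hat y$ to $\widehat{x+y}$.

Put $o=(0,1,0)$. Give $o$ weight $-1$, give $w$ weight $1$, and give the standard basis vectors of $K^d$ weight $0$. This defines a second grading of $R$, in which $\Omega$ has weight $0$. The functional $E_m$ vanishes on monomials whose weight is not $-2m$. Consequently $T_m$ raises weights by $2m$.

For scalars $c_1,\ldots,c_s$, define
\[
 h_0=o^s,\qquad h_m=-\sum_{j=1}^mc_jT_jh_{m-j}\quad(1\le m\le s),\qquad F=\sum_{m=0}^sh_m.
\]
Then $h_m$ has weight $2m-s$. No weight in $R_s$ exceeds $s$, so $F+\sum_jc_jT_jF=o^s$. For an isotropic vector $u$ and $g\in R_s$, Wick's formula gives $E(u^sg)=s!\,g(u)$. Hence $\Lambda=E+\sum_{m=1}^sc_mE_m$ satisfies
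\begin{equation}\label{eq:reproduce}
 \Lambda(Fg)=E(o^sg)=s!\,g(o)\qquad(g\in R_s).
\end{equation}

We now choose the $c_m$. The polynomial $y\mapsto h_m(\hat y)$ is homogeneous of degree $2(s-m)$. It is invariant under the orthogonal group, which is transitive on the sphere $Q(y)=1$ by Witt's theorem. It therefore equals $\kappa_mQ(y)^{s-m}$ for a scalar $\kappa_m$, with $\kappa_0=1$. Moreover,
\[
 (T_mo^s)(\hat y)=\frac1{s!}E_m(o^s\hat y^s)=\frac{(s-m)!}{s!}\binom sm^2Q(y)^{s-m}.
\]
Thus $\kappa_m$ is a nonzero multiple of $c_m$ plus a function of $c_1,\ldots,c_{m-1}$. We can therefore choose the $c_m$ successively so that $F(\hat y)=\prod_i(Q(y)-\alpha_i)$.

For $x\in S$, put $F_x=F\circ\tau_x^{-1}$. By \eqref{eq:reproduce} and invariance,
\[
 F_x(\hat y)=\prod_{i=1}^s\bigl(Q(y-x)-\alpha_i\bigr),\qquad\Lambda(F_xg)=s!\,g(\hat x).
\]
Hence the $F_x$ are linearly independent and lie in the radical of
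\[
 L(f)=\Lambda(f)-\frac{s!}{\prod_i(-\alpha_i)}\sum_{y\in S}f(\hat y)\qquad(f\in R_{2s}).
\]

Finally, we claim that $\Omega$ is regular for $L$. Let $f\in R_{s-1}$ be nonzero, and let $j$ be the lowest weight occurring in $f$. By Lemma~\ref{lem:gaussian}, some $g\in R_{s-1}$ of weight $-j$ satisfies $E(fg)\ne0$. No negative weight occurs in $\Omega fg$, so $E_m(\Omega fg)=0$ for $m\ge1$. Since $\Omega(\hat y)=0$ for all $y$, we obtain
\[
 L(\Omega fg)=E(\Omega fg)=(n+2s-2)E(fg)\ne0.
\]
This proves the claim, and Lemma~\ref{lem:rank} gives
\[
 |S|\le\dim\rad L\le\dim R_s-\dim R_{s-1}=\binom{d+s}{s}.\qedhere
\]
\end{proof}

\begin{remark}
For $d=1$ and odd $p>s$, condition~\eqref{eq:s-hypothesis} is also necessary. If it fails, then $s+2\le p\le2s+1$. The set $\F_p$ then has more than $s+1$ points and only $(p-1)/2\le s$ squared distances.
\end{remark}

The case $s=p-1$ has a consequence in finite geometry.

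\begin{example}
A partial ovoid of a nondegenerate quadratic space of dimension $d+2$ over $\F_p$ is a set of pairwise nonorthogonal isotropic projective points. By Lemma~\ref{lem:project}, a partial ovoid of size $N+1$ gives $N$ points of $\F_{p^2}^d$ with squared distances in $\F_p^*$. If $d\not\equiv2,4,\ldots,p-1\pmod p$, then Theorem~\ref{thm:s} bounds its size by
\[
 \binom{d+p-1}{p-1}+1.
\]
This improves the bound of Blokhuis and Moorhouse~\cite{BM} by $\binom{d+p-2}{p-2}$. For $p=5$ and $d=8$, the bound drops from $661$ to $496$. An ovoid of $Q^+(9,5)$ would have $5^4+1=626$ points, so none exists.
\end{example}

\section{Concluding remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:seidel} reduce the validity of the Blokhuis bound in characteristic $p$ to one question: for which $n\equiv-2\pmod p$ does a Seidel matrix of order $\binom n2+2$ have rank at most $n$ over $\F_p$? For $p=3$, this happens for every such $n\ge4$. For $p\ge5$, we know only the cases $(p,n)=(5,3)$ and $(5,23)$, and we have not proved that there are no others. By Example~\ref{ex:275}, such a proof would exclude tight spherical $5$-designs in dimension $k^2-2$ for every odd $k>5$ that is not a power of $3$. The existence of these designs is a long-standing problem; see Xu~\cite{Xu} for recent progress.

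The first value of $m(d)$ left open here is $m(10)$, for which only characteristic $7$ remains to be examined. We also leave open the exact value of $m_q(d)$ when $q$ is an odd power of $3$ and $d\equiv4\pmod6$.

\end{document}
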